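# The price of an invariant measure in controlled small-noise dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** A smooth dissipative flow is perturbed by white noise of small amplitude $\sigma$ and steered by a control with quadratic cost. We determine the least control effort that holds the stationary distribution within distance $\sigma^a$, $0<a<1$, of a prescribed invariant measure of the flow. As $\sigma\searrow0$, this effort converges to the sum of the positive Lyapunov exponents of the measure minus its entropy. Neither hyperbolicity nor ergodicity is assumed. In particular, every zero-noise limit that is attained at a power rate is an SRB measure. Both statements fail if the power of $\sigma$ is replaced by any rate slower than all powers. We also derive selection rules for the three regimes of the associated ergodic control problem.

*MSC:* Primary 93E20, 37C40; secondary 60F10, 37H30.

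*Keywords:* controlled diffusion, small noise, expensive control, SRB measure, entropy, Donsker–Varadhan functional.

## 1. Introduction

A dynamical system usually has many invariant measures, and small noise discriminates among them. The proposal to regard zero-noise limits as the observable measures goes back to Kolmogorov; see [6, 9]. A weak control can overturn the choice made by the noise, at a cost. This paper computes that cost for an arbitrary smooth dissipative flow.

### 1.1. The model

We use the model of Arapostathis, Biswas and Borkar [1],
$$dX_t=\bigl(m(X_t)+\varepsilon U_t\bigr)\,dt+\varepsilon^\nu\,dW_t,\qquad X_t\in\mathbb R^d. \tag{1.1}$$
Here $W$ is a standard Brownian motion, $U$ is the control, and $\nu>0$. The objective is to minimize the long-run average of $\ell(X_t)+\frac12|U_t|^2$, where the penalty $\ell\ge0$ is Lipschitz and tends to infinity at infinity. Throughout, $\sigma:=\varepsilon^\nu\in(0,1)$.

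In [1] the non-wandering set of $m$ consists of finitely many hyperbolic equilibria. For $\nu<1$ the optimal control selects a stable equilibrium, and for $\nu>1$ it selects an equilibrium with least penalty. For $\nu=1$ it minimizes the penalty plus the sum of the unstable eigenvalues. That sum is the price of holding the process near an equilibrium. The paper closes by asking about recurrent sets that are not points.

The price is known in several other cases. A logarithmic transformation turns the problem with $\nu=1$ into a principal eigenvalue problem. Kifer found the limit of this eigenvalue for hyperbolic points and cycles [13], and identified it with a topological pressure for uniformly hyperbolic sets [14]. The corresponding rate function, positive exponents minus entropy, also appears in the large deviation theory of deterministic systems [25]. Limits of the Donsker–Varadhan functional have been computed for Morse gradient flows [7], for nonreversible flows whose recurrence reduces to hyperbolic equilibria [15], and on the circle [16]. These small-noise results rely on hyperbolicity or on dimension one.

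The problem is already delicate without control. Cowieson and Young [6] showed that zero-noise limits are SRB measures when entropy and Lyapunov exponents have suitable continuity properties. Such properties can fail, and the figure-eight attractor has a zero-noise limit that is not SRB. The work closest to ours in spirit is that of Ben Ovadia and Rodriguez Hertz [2]. They proved, without hyperbolicity, that if the iterates of volume under a diffeomorphism converge exponentially fast, then the limit is SRB.

We show that one formula holds for all flows, provided the stationary distribution is compared with its limit at a resolution that is a power of $\sigma$.

#### 1.1.1. Assumptions on the vector field

We keep only the smoothness and dissipativity assumptions of [1].

**Hypothesis 1.1.** The field $m$ is $C^\infty$ and bounded, and all its derivatives are bounded. There is a smooth $\bar V\ge0$ with bounded Hessian, tending to infinity at infinity, such that $\langle m(x),\nabla\bar V(x)\rangle\le-\gamma_0|x|$ outside a compact set, for some $\gamma_0>0$.

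This hypothesis is assumed throughout. It implies that the invariant probability measures of the flow $\phi_t$ of $m$ are supported in one compact set. We denote the set of these measures by $\mathcal M$. It also implies that the uncontrolled diffusion has a unique stationary distribution $\eta_0^\sigma$, and that $\sup_\sigma\int|x|\,d\eta_0^\sigma<\infty$.

The results are stated in Sections 1.4 and 1.5. Section 2 collects facts about stationary controlled processes. The lower bound on the effort is proved in Section 3, and the matching control is built in Section 4. Section 5 treats the three regimes, and Section 6 shows that the power scale is optimal. The appendix concerns a Riccati equation.

### 1.2. Notation

The constant $C_m\ge1$ bounds both $\|Dm\|$ and the Lipschitz constant of $Dm$. Other constants $C$ may change from line to line. The singular values of a matrix $A$ are $s_1(A)\ge\dots\ge s_d(A)$, and
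$$\|A\|_\wedge:=\max_{0\le k\le d}\|\wedge^kA\|=\prod_{i=1}^d\max\{1,s_i(A)\}.$$
This quantity is submultiplicative.

Let $\mu\in\mathcal M$. By Oseledets' theorem, the exponents $\lambda_i(y)=\lim_{t\to\infty}t^{-1}\log s_i(D\phi_t(y))$ exist $\mu$-a.e. and are constant along orbits. Set
$$\varLambda^+(\mu):=\int\sum_i\lambda_i^+\,d\mu=\lim_{t\to\infty}\frac1t\int\log\|D\phi_t\|_\wedge\,d\mu,\qquad \mathcal J(\mu):=\varLambda^+(\mu)-h(\mu),$$
where $h(\mu)$ is the Kolmogorov–Sinai entropy of $\phi_1$. The functional $\mathcal J$ is affine, and it is nonnegative by Ruelle's inequality [21].

We call $\mu$ an *SRB measure* if $\mathcal J(\mu)=0$. By [18, 19], this means that $\mu$ has absolutely continuous conditional measures on unstable manifolds. The condition is void on the set where no exponent is positive.

Shannon entropy is denoted by $\mathcal H$, relative entropy by $\mathrm{KL}$, Wiener measure by $\mathbb W$, and the Wasserstein-1 distance by $d_W$.

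### 1.3. The optimal stationary distribution

Let $\mathcal L_\sigma=\frac{\sigma^2}2\Delta+\langle m,\nabla\rangle$. The *effort* $\mathcal E_\sigma(\eta)\in[0,\infty]$ of a probability measure $\eta$ is the infimum of $\frac12\int|v|^2d\eta$ over the Borel fields $v\in L^2(\eta)$ satisfying
$$\int\bigl(\mathcal L_\sigma f+\sigma\langle v,\nabla f\rangle\bigr)\,d\eta=0\qquad\forall f\in C_c^\infty(\mathbb R^d). \tag{1.2}$$
Thus $\eta$ is stationary for the drift $m+\sigma v$.

**Lemma 1.2.** *The infimum is attained when it is finite, and*
$$\mathcal E_\sigma(\eta)=\sup_{f\in C_c^\infty}\;-\int\Bigl(\mathcal L_\sigma f+\frac{\sigma^2}2|\nabla f|^2\Bigr)d\eta. \tag{1.3}$$

*Proof.* Call the supremum $S$. Young's inequality in (1.2) gives $S\le\mathcal E_\sigma(\eta)$. If $S<\infty$, replacing $f$ by $tf$ and optimizing in $t$ gives $|\int\mathcal L_\sigma f\,d\eta|\le\sqrt{2S}\,\sigma\|\nabla f\|_{L^2(\eta)}$. The Riesz theorem then provides $v$ satisfying (1.2) with $\frac12\int|v|^2d\eta\le S$. ∎

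So $\mathcal E_\sigma$ is the Donsker–Varadhan functional [8], and it is weakly lower semicontinuous. With $\varepsilon U=\sigma v(X)$, the convex program of [1, Section 1.3.1] becomes
$$\beta_*^\varepsilon:=\min_\eta\Bigl\{\int\ell\,d\eta+\varepsilon^{2\nu-2}\mathcal E_\sigma(\eta)\Bigr\}. \tag{1.4}$$
For the flows studied there, [1, Theorem 1.4] identifies this value with the optimal ergodic cost. We take (1.4) as the definition, and let $\eta_*^\varepsilon$ be any minimizer. Since $\mathcal E_\sigma(\eta_0^\sigma)=0$, the values $\beta_*^\varepsilon$ are bounded. Hence minimizers exist and form a tight family.

### 1.4. Main results

Limits as $\sigma\searrow0$ may be taken along any fixed sequence.

**Definition 1.3.** For $r>0$, let $\mathfrak d_r(\eta,\mu)$ be the infimum of $\mathbb P(|X-Y|>r)$ over all couplings $X\sim\eta$, $Y\sim\mu$. We say that $\eta_\sigma\to\mu$ *algebraically* if $\mathfrak d_{\sigma^a}(\eta_\sigma,\mu)\to0$ for some $a>0$.

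Algebraic convergence implies weak convergence. It holds whenever $d_W(\eta_\sigma,\mu)\le C\sigma^b$ for some $b>0$. The unmatched mass may tend to zero arbitrarily slowly.

**Theorem 1.4.** *Let $\mu\in\mathcal M$ and $a\in(0,1)$.*

(a) *Suppose that $\eta_\sigma\to\mu$ weakly, and let $\mathfrak d=\limsup\mathfrak d_{\sigma^a}(\eta_\sigma,\mu)$. Then*
$$\mathcal J(\mu)\le\liminf_{\sigma\searrow0}\mathcal E_\sigma(\eta_\sigma)+(16d+21)\,C_m\sqrt{\mathfrak d/a}.$$
*In particular, $\liminf\mathcal E_\sigma(\eta_\sigma)\ge\mathcal J(\mu)$ if the convergence is algebraic.*

(b) *For every $\gamma>0$ there are a constant $C$ and measures $\eta_\sigma$ such that $d_W(\eta_\sigma,\mu)\le C\sigma$ and $\limsup\mathcal E_\sigma(\eta_\sigma)\le\mathcal J(\mu)+\gamma$.*

(c) *We have*
$$\lim_{\sigma\searrow0}\;\inf\bigl\{\mathcal E_\sigma(\eta):d_W(\eta,\mu)\le\sigma^a\bigr\}=\varLambda^+(\mu)-h(\mu). \tag{1.5}$$

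*Proof.* Part (a) is proved in Section 3.3, and part (b) in Section 4. Part (c) follows from them, since $C\sigma\le\sigma^a$ for small $\sigma$, and $d_W(\eta,\mu)\le\sigma^a$ implies $\mathfrak d_{\sigma^{a/2}}(\eta,\mu)\le\sigma^{a/2}$. ∎

Part (a) is the main point. It has the following consequences for Kolmogorov's proposal.

**Corollary 1.5.**

(a) *If the uncontrolled stationary distributions $\eta_0^\sigma$ converge algebraically along some sequence, then their limit is an SRB measure.*

(b) *Suppose that, for some $k\in\mathbb N$, some $b>0$, and all small $\sigma$,*
$$\Bigl|\int f\,d\eta_0^\sigma-\int f\,d\eta_0^{\sigma/2}\Bigr|\le C\sigma^b\|f\|_{C^k}\qquad\forall f\in C_b^k(\mathbb R^d).$$
*Then the flow has an SRB measure.*

(c) *A measure $\mu\in\mathcal M$ is SRB if and only if it is the algebraic limit of measures $\eta_\sigma$ with $\mathcal E_\sigma(\eta_\sigma)\to0$.*

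*Proof.* The limit in (a) is invariant by Lemma 2.3. So (a) and (c) follow from Theorem 1.4.

For (b), take $\sigma=2^{-j}$. By tightness and summation, $\eta_0^\sigma$ has a weak limit $\mu$, and $|\int f\,d(\eta_0^\sigma-\mu)|\le C\sigma^b\|f\|_{C^k}$. Strassen's theorem [22] states that $\mathfrak d_r(\eta,\mu)=\sup_A\{\eta(A)-\mu(A^r)\}$, where $A$ ranges over closed sets and $A^r$ is the closed $r$-neighborhood of $A$. There is $f$ with $1_A\le f\le1_{A^r}$ and $\|f\|_{C^k}\le Cr^{-k}$. Hence $\mathfrak d_{\sigma^a}(\eta_0^\sigma,\mu)\le C\sigma^{b-ak}$, and (a) applies. ∎

The three regimes take the following form for a general flow. Let $\mathfrak J=\min_{\mu\in\mathcal M}\int\ell\,d\mu$.

**Theorem 1.6.** *Suppose that $\eta_*^\varepsilon\to\mu$ weakly along a sequence $\varepsilon\searrow0$. Then $\mu\in\mathcal M$, and the following hold along that sequence.*

(i) *If $\nu<1$ and the convergence is algebraic, then $\mu$ is an SRB measure.*

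(ii) *If $\nu=1$ and the convergence is algebraic, then $\mu$ minimizes $\int\ell\,d\mu+\varLambda^+(\mu)-h(\mu)$ over $\mathcal M$, and $\beta_*^\varepsilon$ converges to this minimum.*

(iii) *If $\nu>1$, then $\int\ell\,d\mu=\mathfrak J$ and $\beta_*^\varepsilon\to\mathfrak J$. If also $\nu<2$ and $d_W(\eta_*^\varepsilon,\mu)=o(\varepsilon^{2\nu-2})$, then $\mu$ minimizes $\mathcal J$ among the invariant measures with penalty $\mathfrak J$, and*
$$\beta_*^\varepsilon=\mathfrak J+\varepsilon^{2\nu-2}\bigl(\mathcal J(\mu)+o(1)\bigr).$$

The proof is in Section 5. There we also show that the rate hypothesis in (i) and (ii) is automatic for Morse–Smale flows with closed orbits. It cannot be removed in general (Example 6.1).

The last theorem shows that neither (1.5) nor Corollary 1.5(a) survives at a coarser resolution.

**Theorem 1.7.** *Let $r(\sigma)>0$ satisfy $r(\sigma)/\sigma^a\to\infty$ as $\sigma\searrow0$, for every $a>0$. There are a planar field $m$ satisfying Hypothesis 1.1, a measure $\mu\in\mathcal M$ with $\mathcal J(\mu)\ge\frac12$, and a sequence $\sigma_n\searrow0$, such that $\eta_0^{\sigma_n}\to\mu$ and $d_W(\eta_0^{\sigma_n},\mu)\le r(\sigma_n)$.*

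The proof is in Section 6.

### 1.5. A property of LQG systems along orbits

The following result replaces the algebraic Riccati equation of [1, Section 1.5]. A dot denotes the derivative along the flow.

**Theorem 1.8.** *Let $\mu\in\mathcal M$ and $M=Dm$. For each $\kappa\in(0,1]$ there are Borel maps $Q=Q_\kappa$ and $\Sigma=\Sigma_\kappa$ from $\operatorname{supp}\mu$ to the symmetric matrices, with eigenvalues in a compact subset of $(0,\infty)$, such that along every orbit in $\operatorname{supp}\mu$,*
$$\dot Q+M^{\mathsf T}Q+QM=Q^2-\kappa^2I,\qquad \dot\Sigma=(M-Q)\Sigma+\Sigma(M-Q)^{\mathsf T}+I. \tag{1.6}$$
*Moreover,*
$$\limsup_{\kappa\searrow0}\frac12\int\operatorname{tr}(Q_\kappa\Sigma_\kappa Q_\kappa)\,d\mu\le\varLambda^+(\mu).$$

The proof is in Appendix A.

## 2. Stationary controlled processes

For a continuous path $w$ with $w_0=0$, let $\Phi_t^w(x)$ be the solution of
$$x_t=x+\int_0^tm(x_s)\,ds+\sigma w_t.$$
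The variational equations contain $w$ only through the arguments of the derivatives of $m$. Thus $\Phi_t^w$ is a smooth diffeomorphism with $\|(D\Phi_t^w)^{\pm1}\|\le e^{C_mt}$. For fixed $t$, its derivatives of each positive order are bounded uniformly in $x$, $w$ and $\sigma$.

**Lemma 2.1.** *Suppose that $\mathcal E_\sigma(\eta)\le E<\infty$, let $v$ attain the effort, and let $n\in\mathbb N$.*

(a) *There are a Brownian motion $W$ and an adapted process $X$ on $[0,n]$ such that $X_t\sim\eta$ for every $t$ and*
$$X_t=\Phi_t^{\bar W}(X_0),\qquad \bar W_t:=W_t+\int_0^tv(X_s)\,ds.$$

(b) *Let $\omega_{s,T}=\sup_{t\le T}|\bar W_{s+t}-\bar W_s|$. Then $\mathbb E\,\omega_{s,T}^2\le8dT+4ET^2$, and for every $y$,*
$$\sup_{t\le T}|X_{s+t}-\phi_t(y)|\le e^{C_mT}\bigl(|X_s-y|+\sigma\omega_{s,T}\bigr). \tag{2.1}$$

(c) *The measure $\eta$ has a density $\rho$, and $\eta(\rho>\sigma^{-2d-3})\le C\sigma^{1/d}$, where $C$ depends only on $m$ and $E$.*

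*Proof.* The superposition principle [23, Theorem 2.5] states that a weakly continuous probability solution of a Fokker–Planck equation with integrable coefficients is the family of marginals of a solution of the associated martingale problem. Apply it to the constant solution (1.2). Lévy's theorem then gives (a). Part (b) follows from the inequalities of Doob and Gronwall.

For (c), we use [3, Theorem 3.1]. If a probability measure $\eta$ annihilates $\Delta f+\langle b,\nabla f\rangle$ for all $f\in C_c^\infty$, and $b\in L^2(\eta)$, then $\eta$ has a density $\rho\in W^{1,1}$ with $\int|\nabla\rho|^2/\rho\le\int|b|^2d\eta$. Taking $b=2\sigma^{-2}(m+\sigma v)$ gives $\|\nabla\rho\|_{L^1}\le C\sigma^{-2}$. By Sobolev's inequality, $\|\rho\|_{L^{1+1/d}}\le C\sigma^{-2}$. Finally, use $\eta(\rho>t)\le t^{-1/d}\int\rho^{1+1/d}$. ∎

The next lemma is the elementary half of the variational formula of Boué and Dupuis [4].

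**Lemma 2.2.** *Let $W$ be an $(\mathcal F_t)$-Brownian motion, and let $\zeta$ be an $\mathcal F_0$-measurable random vector with law $\pi$. Let $u$ be progressively measurable with $\mathbb E\int_0^n|u_t|^2dt<\infty$, and set $\bar W=W+\int_0^\cdot u_t\,dt$. For every probability measure $\pi'$ with $\mathrm{KL}(\pi|\pi')<\infty$, and every Borel function $G$ that is bounded above,*
$$\mathbb E\,G(\zeta,\bar W)\le\log\int e^G\,d(\pi'\otimes\mathbb W)+\mathrm{KL}(\pi|\pi')+\frac12\,\mathbb E\int_0^n|u_t|^2dt.$$

*Proof.* First suppose that $G$ and $\int_0^n|u_t|^2dt$ are bounded. By Girsanov's theorem,
$$\int e^G\,d(\pi'\otimes\mathbb W)\ge\mathbb E\exp\Bigl(G(\zeta,\bar W)-\log\frac{d\pi}{d\pi'}(\zeta)-\int_0^n\langle u_t,dW_t\rangle-\frac12\int_0^n|u_t|^2dt\Bigr).$$
Jensen's inequality gives the claim. For general $u$, set $u$ to zero once $\int_0^t|u_s|^2ds$ reaches $k$, and let $k\to\infty$. For general $G$, apply the result to $\max\{G,-k\}$ and let $k\to\infty$. ∎

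**Lemma 2.3.** *If $\eta_\sigma\to\mu$ weakly and $\sigma^2\mathcal E_\sigma(\eta_\sigma)\to0$, then $\mu\in\mathcal M$.*

*Proof.* Passing to the limit in (1.2) gives $\int\langle m,\nabla f\rangle\,d\mu=0$ for all $f\in C_c^\infty$. Applying this to $f\circ\phi_t$ shows that $\int f\circ\phi_t\,d\mu$ is constant in $t$. ∎

## 3. The lower bound on the effort

In this section $\eta_\sigma\to\mu\in\mathcal M$ weakly, and $\sup_\sigma\mathcal E_\sigma(\eta_\sigma)<\infty$. We write $X$ for the process of Lemma 2.1 associated with $\eta_\sigma$, and set
$$D_n:=D\Phi_n^{\bar W}(X_0).$$

We work on a horizon $n$ that is a large multiple of $\log(1/\sigma)$. This is long enough to make the concentration of $\eta_\sigma$ negligible. It is also short enough for the Lyapunov exponents of $\mu$ to control $D_n$.

### 3.1. Effort, volume growth and entropy

Write $\|\psi\|_q=\max_{1\le s\le q}\sup\|D^s\psi\|$. We quote the reparametrization lemma of Yomdin [24], in the form given by Gromov [11, Section 3]. See [5] for a complete proof of its algebraic part.

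**Lemma 3.1 (Yomdin–Gromov).** *For each $q\in\mathbb N$ there is a constant $C(q,d)$ with the following property. Let $1\le k\le d$, and let $\psi:[0,1]^k\to\mathbb R^d$ satisfy $\|\psi\|_q\le R$, with $R\ge1$. Then the preimage under $\psi$ of any unit ball is covered by the images of at most $C(q,d)R^{k/q}$ maps $\theta:[0,1]^k\to[0,1]^k$ of class $C^q$ with $\|\psi\circ\theta\|_q\le1$.*

The next lemma is a nonautonomous version of an estimate of Kozlovski [17]. Yomdin's theory was applied to zero-noise limits in [6].

**Lemma 3.2.** *For every $\gamma>0$ there are $\delta\in(0,1)$ and $C$ such that, for all $\sigma$, $w$ and $n$, and all Borel sets $P_0,\dots,P_n$ of diameter at most $\delta$,*
$$\int_{\{x\,:\,\Phi_j^w(x)\in P_j,\ 0\le j\le n\}}\|D\Phi_n^w(x)\|_\wedge\,dx\le Ce^{\gamma n}.$$

*Proof.* Fix an integer $q\ge2dC_m/\gamma$. We choose an integer $T$ below. Let $f_j=\Phi_{jT}^w\circ(\Phi_{(j-1)T}^w)^{-1}$ and $g_j(z)=\delta^{-1}f_j(\delta z)$. Since $\|D^sg_j\|=\delta^{s-1}\|D^sf_j\|$, we have $\|g_j\|_q\le e^{C_mT}$ if $\delta$ is small in terms of $q$ and $T$. Put $G_j=g_j\circ\dots\circ g_1$.

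The set $\delta^{-1}P_0$ lies in a unit cube with sides parallel to the axes. Let $\psi:[0,1]^k\to\mathbb R^d$ be an isometric parametrization of a $k$-dimensional coordinate slice of this cube. We claim that
$$S_j:=\{z\in[0,1]^k:\ G_i(\psi(z))\in\delta^{-1}P_{iT},\ 1\le i\le j\}$$
is covered by the images of at most $e^{\gamma jT}$ maps $\theta$ with $\|G_j\circ\psi\circ\theta\|_q\le1$.

For $j=0$, take the identity. Given such a $\theta$ at step $j$, the chain rule gives $\|G_{j+1}\circ\psi\circ\theta\|_q\le C'(q,d)e^{C_mT}$. By Lemma 3.1, the next step multiplies the number of maps by at most $C''(q,d)e^{dC_mT/q}$. This is at most $e^{\gamma T}$ if $T$ is large, and the claim follows.

By the area formula, $\int_{S_j}\|\wedge^kD(G_j\circ\psi)\|\le e^{\gamma jT}$. Every matrix satisfies
$$\|A\|_\wedge\le\sum_{I\subset\{1,\dots,d\}}\Bigl|\bigwedge_{i\in I}Ae_i\Bigr|,$$
where the empty term equals $1$. Integrate each term first over the slices parallel to $(e_i)_{i\in I}$. This proves the lemma, with $C=2^d$, when $T$ divides $n$. The remaining fewer than $T$ units of time contribute a factor of at most $e^{dC_mT}$. ∎

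**Proposition 3.3.** *Let $n=n(\sigma)$ be integers with $n/\log(1/\sigma)\to K\in(0,\infty)$. Then*
$$\limsup_{\sigma\searrow0}\Bigl(\frac1n\,\mathbb E\log\|D_n\|_\wedge-\mathcal E_\sigma(\eta_\sigma)\Bigr)\le h(\mu)+\frac{2d+3}K.$$

*Proof.* Fix $\gamma>0$, and take $\delta$ from Lemma 3.2. Choose a grid $\mathcal P$ of congruent cubes with diameter at most $\delta$ and $\mu$-null boundaries. Let $\iota(x)\in\mathbb Z^d$ be the index of the cube containing $x$. Define
$$\xi(x,w)=\bigl(\iota(\Phi_j^w(x))-\iota(\Phi_{j-1}^w(x))\bigr)_{1\le j\le n}.$$
Let $\mathsf p$ be the law of $\xi=(\xi_1,\dots,\xi_n):=\xi(X_0,\bar W)$.

*Step 1.* We show that
$$\limsup_{\sigma\searrow0}\;\mathcal H(\xi)/n\le h(\mu). \tag{3.1}$$
Fix $l\in\mathbb N$. By (2.1) and $X_j\sim\eta_\sigma$, the law of $(\xi_{j+1},\dots,\xi_{j+l})$ converges, uniformly in $j$, to the law of the increments of $(\iota(\phi_i(Y)))_{0\le i\le l}$, where $Y\sim\mu$.

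The second moments of the $\xi_j$ are uniformly bounded, because $|X_j-X_{j-1}|\le\|m\|_\infty+\sigma\omega_{j-1,1}$. Shannon entropy is bounded and continuous on any set of laws on $\mathbb Z^{dl}$ with bounded second moments. Indeed, the inequality $-p\log p\le p|z|+e^{-|z|}$ controls the tails uniformly. Splitting $\xi$ into blocks of length $l$ therefore gives
$$\limsup_{\sigma\searrow0}\frac{\mathcal H(\xi)}n\le\frac1l\,\mathcal H_\mu\Bigl(\bigvee_{i=0}^l\phi_{-i}\mathcal P\Bigr).$$
Only finitely many cubes meet $\operatorname{supp}\mu$. Letting $l\to\infty$ proves (3.1).

*Step 2.* Fix an open ball containing $\operatorname{supp}\mu$. Let $\mathcal A$ be the part of this ball on which the density of $\eta_\sigma$ is at most $\sigma^{-2d-3}$. By Lemma 2.1(c), $\eta_\sigma(\mathcal A)\to1$. Set
$$G(x,w)=1_{\mathcal A}(x)\bigl[\log\|D\Phi_n^w(x)\|_\wedge+\log\mathsf p(\xi(x,w))\bigr],$$
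with $G=0$ for $x\notin\mathcal A$.

For fixed $w$, partition $\mathcal A$ according to the values of $\iota(x)$ and $\xi(x,w)$. Lemma 3.2 applies to each piece. The index $\iota(x)$ takes a bounded number of values on $\mathcal A$, and the weights $\mathsf p$ sum to one. Hence
$$\int e^G\,d(\eta_\sigma\otimes\mathbb W)\le1+C\sigma^{-2d-3}e^{\gamma n}.$$
On the other hand, $\log\mathsf p\le0$ and $\log\|D_n\|_\wedge\le dC_mn$. So
$$\mathbb E\,G(X_0,\bar W)\ge\mathbb E\log\|D_n\|_\wedge-dC_mn\,\eta_\sigma(\mathcal A^c)-\mathcal H(\xi).$$
Apply Lemma 2.2 with $\zeta=X_0$, $\pi=\pi'=\eta_\sigma$ and $u_t=v(X_t)$. Its last term equals $n\mathcal E_\sigma(\eta_\sigma)$. Divide by $n$, use (3.1), and let $\gamma\searrow0$. ∎

### 3.2. Lyapunov exponents on the logarithmic time scale

Lyapunov exponents can drop under perturbation, because successive stretches of an orbit may undo each other's expansion. We exclude this by cutting $[0,n]$ into a bounded number of blocks, each close to a $\mu$-typical orbit. A decomposition of this kind is central in [2]. Here we match overlapping pairs of blocks, and then use a simple case of the avalanche principle of Goldstein and Schlag [10].

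**Lemma 3.4.** *Let $N\ge2$, $g>0$ and $b=g/(6dN)$. The following holds for all $L\ge L_0(d,N,g)$. Suppose that $\lambda_1\ge\dots\ge\lambda_d$, and that the invertible matrices $A_0,\dots,A_{N-1}$ satisfy, for all applicable $i$ and $j$,*
$$\Bigl|\frac{\log s_i(A_j)}L-\lambda_i\Bigr|\le b,\qquad\Bigl|\frac{\log s_i(A_{j+1}A_j)}{2L}-\lambda_i\Bigr|\le b.$$
*Then*
$$\frac1{NL}\log\|A_{N-1}\cdots A_0\|_\wedge\ge\sum_i\lambda_i^+-(d^2+1)g.$$

*Proof.* One of the intervals $[pg,(p+1)g)$, $p=0,\dots,d$, contains no $\lambda_i$. Let $k$ be the number of the $\lambda_i$ lying above it, and let $S=\lambda_1+\dots+\lambda_k$. Then $S\ge\sum_i\lambda_i^+-d^2g$. The case $k=0$ is trivial, and the case $k=d$ follows from the multiplicativity of the determinant.

Otherwise $\lambda_k-\lambda_{k+1}\ge g$. Let $B_j=\wedge^kA_j/\|\wedge^kA_j\|$, and let $R_j$ be its best rank-one approximation. Then $\|R_j\|=1$, and
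$$\|B_j-R_j\|=\frac{s_{k+1}(A_j)}{s_k(A_j)}\le\tau:=e^{-(g-2b)L},\qquad\|B_{j+1}B_j\|\ge\theta:=e^{-4dbL}.$$
Consequently $\|R_{j+1}R_j\|\ge\theta-2\tau$. Rank-one matrices of norm one satisfy $\|R_{N-1}\cdots R_0\|=\prod_j\|R_{j+1}R_j\|$. Our choice of $b$ gives $\tau=o(\theta^N)$ as $L\to\infty$. Thus, for large $L$,
$$\|B_{N-1}\cdots B_0\|\ge(\theta-2\tau)^{N-1}-N\tau\ge\theta^N.$$
Since $\|\wedge^kA_j\|\ge e^{(S-db)L}$, we obtain $\|\wedge^k(A_{N-1}\cdots A_0)\|\ge e^{(S-5db)NL}$. Finally, $5db\le g$. ∎

**Proposition 3.5.** *Let $a\in(0,1)$, and suppose that $\limsup\mathfrak d_{\sigma^a}(\eta_\sigma,\mu)\le\mathfrak d$. Fix $N\ge2$, and set*
$$L=\Bigl\lfloor\frac{a\log(1/\sigma)}{7C_m}\Bigr\rfloor,\qquad n=NL.$$
*Then*
$$\liminf_{\sigma\searrow0}\frac1n\,\mathbb E\log\|D_n\|_\wedge\ge\varLambda^+(\mu)-dC_mN\mathfrak d.$$

*Proof.* Write $D_n=A_{N-1}\cdots A_0$, where $A_j$ is the fundamental matrix of $\dot z=Dm(X_t)z$ over $[jL,(j+1)L]$. Fix $g>0$, let $b$ be as in Lemma 3.4, and put $b'=b/(4N)$.

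Enlarging the probability space, choose $Y^j\sim\mu$ for $0\le j\le N-2$, with
$$\mathbb P\bigl(|X_{jL}-Y^j|>\sigma^a\bigr)\le\mathfrak d+o(1).$$
No relation between the different $Y^j$ is required. Let $\Omega_\sigma$ be the event that the following hold for every $j\le N-2$.

1. $|X_{jL}-Y^j|\le\sigma^a$ and $\omega_{jL,2L}\le\sigma^{a-1}$.
2. For each $i$, the following three numbers are within $b'$ of $\lambda_i(Y^j)$:
$$\frac{\log s_i(D\phi_L(Y^j))}L,\qquad\frac{\log s_i\bigl(D\phi_L(\phi_L(Y^j))\bigr)}L,\qquad\frac{\log s_i(D\phi_{2L}(Y^j))}{2L}.$$

By Lemma 2.1(b), Oseledets' theorem and the invariance of $\mu$, we have $\mathbb P(\Omega_\sigma^c)\le N\mathfrak d+o(1)$.

On $\Omega_\sigma$, (2.1) gives $|X_{jL+t}-\phi_t(Y^j)|\le2\sigma^ae^{2C_mL}$ for $t\le2L$. By Duhamel's formula, the matrices $A_j$, $A_{j+1}$ and $A_{j+1}A_j$ differ from the three matrices in condition 2 by at most $4C_mLe^{4C_mL}\sigma^a$. The singular values of the latter are at least $e^{-2C_mL}$. The relative error in each singular value is therefore at most
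$$4C_mLe^{6C_mL}\sigma^a\le4C_mL\,\sigma^{a/7}\to0.$$
So, for small $\sigma$, condition 2 also holds for $A_j$, $A_{j+1}$ and $A_{j+1}A_j$, with $2b'$ in place of $b'$.

The matrix $A_{j+1}$ occurs in two consecutive pairs. Hence $|\lambda_i(Y^{j+1})-\lambda_i(Y^j)|\le4b'$. It follows that the hypotheses of Lemma 3.4 hold on $\Omega_\sigma$ with $\lambda_i=\lambda_i(Y^0)$. Off $\Omega_\sigma$ we use $\log\|D_n\|_\wedge\ge0$. Since $\sum_i\lambda_i^+\le dC_m$,
$$\frac1n\,\mathbb E\log\|D_n\|_\wedge\ge\varLambda^+(\mu)-(d^2+1)g-dC_m\,\mathbb P(\Omega_\sigma^c).$$
Let $\sigma\searrow0$, and then $g\searrow0$. ∎

### 3.3. Proof of Theorem 1.4(a)

We may assume that the lower limit of the efforts is finite, and pass to a subsequence along which they converge to it. Propositions 3.3 and 3.5, with $K=aN/(7C_m)$, give
$$\mathcal J(\mu)\le\liminf_{\sigma\searrow0}\mathcal E_\sigma(\eta_\sigma)+\frac{7(2d+3)C_m}{aN}+dC_mN\mathfrak d\qquad\forall N\ge2.$$
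If $\mathfrak d=0$, let $N\to\infty$. Otherwise take $N=\lceil(a\mathfrak d)^{-1/2}\rceil$, which satisfies $2\le N\le2(a\mathfrak d)^{-1/2}$. The two error terms then sum to at most $(16d+21)C_m\sqrt{\mathfrak d/a}$. ∎

## 4. Stabilizing an invariant measure

We first track a random orbit of the flow by linear feedback, which costs about $\varLambda^+(\mu)$. Only the marginal distribution is prescribed, so the identity of the orbit may then be forgotten. This saves $h(\mu)$.

*Proof of Theorem 1.4(b).* Fix $\kappa$, and let $Q$ and $\Sigma$ be as in Theorem 1.8.

*Step 1.* Let $Y_0\sim\mu$ and $Y_t=\phi_t(Y_0)$. Given $Y_0$, let $Z_0$ be centered Gaussian with covariance $\Sigma(Y_0)$. With $W$ independent of $(Y_0,Z_0)$, solve
$$dZ_t=(M-Q)(Y_t)\,Z_t\,dt+dW_t.$$
By (1.6), the conditional covariance of $Z_t$ is $\Sigma(Y_t)$. So the law of $(Y_t,Z_t)$ does not depend on $t$ or $\sigma$.

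Set $X_t=Y_t+\sigma Z_t$, and let $\eta_\sigma$ be its law. Then $d_W(\eta_\sigma,\mu)\le C_\kappa\sigma$. Moreover, $X_t=\Phi_t^{\bar W}(X_0)$, where $\bar W=W+\int_0^\cdot u_t\,dt$ and
$$u_t=-Q(Y_t)Z_t+\sigma^{-1}\bigl(m(Y_t)+\sigma M(Y_t)Z_t-m(X_t)\bigr).$$
The last term is bounded by $C_m\sigma|Z_t|^2$. Therefore
$$\mathbb E|u_t|^2=\mathbb E|u_0|^2\le\int\operatorname{tr}(Q\Sigma Q)\,d\mu+C_\kappa\sigma. \tag{4.1}$$

*Step 2.* Let $\mathcal P$ be a finite Borel partition of $\mathbb R^d$ with $\mu$-null boundaries. Let $\alpha$ and $\alpha'$ be the $\mathcal P$-itineraries of $Y$ and $X$ at the times $0,\dots,n-1$. Denote by $\mathsf p(\alpha)$ the law of $\alpha$, and by $\mathsf p(\alpha|\alpha')$ a version of its conditional law. Their mutual information satisfies
$$\mathcal H(\alpha)-\mathcal H(\alpha|\alpha')\ge n\,h(\mu,\mathcal P)-n\,e_\sigma,\qquad e_\sigma:=\mathcal H\bigl(\mathcal P(Y_0)\,\big|\,\mathcal P(X_0)\bigr). \tag{4.2}$$
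Since $\mathbb P(\mathcal P(X_0)\ne\mathcal P(Y_0))\to0$, we have $e_\sigma\to0$.

Fix $f\in C_c^\infty$. For a path $x_\cdot$, put
$$\Xi(x_\cdot)=f(x_n)-f(x_0)-\int_0^n\Bigl(\mathcal L_\sigma f+\frac{\sigma^2}2|\nabla f|^2\Bigr)(x_t)\,dt.$$
By Itô's formula, $e^\Xi$ has mean one under the uncontrolled diffusion, whatever its initial law. Define
$$G(y,x,w)=\Xi(\Phi_\cdot^w(x))+\log\frac{\mathsf p(\alpha|\alpha')}{\mathsf p(\alpha)},$$
where $\alpha$ and $\alpha'$ now denote the itineraries of $\phi_\cdot(y)$ and $\Phi_\cdot^w(x)$. We set $G=-\infty$ if $\mathsf p(\alpha)=0$.

Let $\pi'$ be the product of $\mu$ and the standard Gaussian measure. Integrating first in $y$ gives $\int e^G\,d(\pi'\otimes\mathbb W)\le1$. The law $\pi$ of $(Y_0,X_0)$ has finite relative entropy with respect to $\pi'$, because $Y_0$, $\Sigma$ and $\Sigma^{-1}$ are bounded. This relative entropy does not depend on $n$. Lemma 2.2 and (4.2) yield
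$$-n\int\Bigl(\mathcal L_\sigma f+\frac{\sigma^2}2|\nabla f|^2\Bigr)d\eta_\sigma+n\,h(\mu,\mathcal P)-n\,e_\sigma\le\mathrm{KL}(\pi|\pi')+\frac n2\,\mathbb E|u_0|^2.$$
Divide by $n$, let $n\to\infty$, and take the supremum over $f$. By (1.3) and (4.1),
$$\limsup_{\sigma\searrow0}\mathcal E_\sigma(\eta_\sigma)\le\frac12\int\operatorname{tr}(Q\Sigma Q)\,d\mu-h(\mu,\mathcal P).$$
Partitions with null boundaries can be chosen arbitrarily fine on $\operatorname{supp}\mu$. So we may replace $h(\mu,\mathcal P)$ by $h(\mu)$. Finally, choose $\kappa$ small and apply Theorem 1.8. ∎

## 5. Selection in the three regimes

*Proof of Theorem 1.6.* Since $\beta_*^\varepsilon$ is bounded,
$$\mathcal E_\sigma(\eta_*^\varepsilon)\le C\varepsilon^{2-2\nu}. \tag{5.1}$$
Thus $\sigma^2\mathcal E_\sigma(\eta_*^\varepsilon)\to0$, and $\mu\in\mathcal M$ by Lemma 2.3. For $\nu<1$ the efforts tend to zero, and (i) follows from Theorem 1.4(a).

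Let $\mu'\in\mathcal M$ and $\gamma>0$. Theorem 1.4(b) and the Lipschitz property of $\ell$ give, for small $\varepsilon$,
$$\beta_*^\varepsilon\le\int\ell\,d\mu'+C\varepsilon^\nu+\varepsilon^{2\nu-2}\bigl(\mathcal J(\mu')+\gamma\bigr), \tag{5.2}$$
with $C$ depending on $\mu'$ and $\gamma$. Also, $\liminf\int\ell\,d\eta_*^\varepsilon\ge\int\ell\,d\mu$.

In case (ii), Theorem 1.4(a) therefore gives $\liminf\beta_*^\varepsilon\ge\int\ell\,d\mu+\mathcal J(\mu)$. Comparison with (5.2) proves (ii). The first assertion of (iii) follows in the same way, using only $\mathcal E_\sigma\ge0$.

Under the additional hypotheses of (iii), the convergence is algebraic, and
$$\varepsilon^{2-2\nu}(\beta_*^\varepsilon-\mathfrak J)=\mathcal E_\sigma(\eta_*^\varepsilon)+o(1).$$
The lower limit of this quantity is at least $\mathcal J(\mu)$. Since $\varepsilon^\nu=o(\varepsilon^{2\nu-2})$ for $\nu<2$, (5.2) shows that its upper limit is at most $\mathcal J(\mu')$ whenever $\int\ell\,d\mu'=\mathfrak J$. ∎

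We next verify the rate hypothesis in the situation raised at the end of [1].

**Proposition 5.1.** *Suppose that all measures in $\mathcal M$ are carried by a finite union $\Gamma$ of equilibria and closed orbits. Suppose also that there are $\mathcal V\in C_c^\infty$, $c>0$ and $p\ge1$ such that $\langle m,\nabla\mathcal V\rangle\le0$ everywhere, and*
$$\langle m(x),\nabla\mathcal V(x)\rangle\le-c\operatorname{dist}(x,\Gamma)^p$$
*in a neighborhood $\mathcal N$ of $\Gamma$. Then every weakly convergent sequence $\eta_\sigma$ with bounded efforts converges algebraically.*

*Proof.* The limit $\mu$ is invariant, so $\eta_\sigma(\mathcal N)\to1$. Taking $f=\mathcal V$ in (1.2) gives $\int_{\mathcal N}\operatorname{dist}(x,\Gamma)^p\,d\eta_\sigma\le C\sigma$.

Let $X$ be the process of Lemma 2.1, and let $Y$ be a point of $\Gamma$ nearest to $X_0$. With probability tending to one, $|X_0-Y|\le\sigma^{1/(2p)}$. Let $\tau$ be independent and uniform on $[0,S]$. Then $X_\tau\sim\eta_\sigma$. By (2.1), $|X_\tau-\phi_\tau(Y)|\le\sigma^{1/(3p)}$ with probability tending to one.

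For each orbit $\Gamma_i\subset\Gamma$ we have $\mathbb P(Y\in\Gamma_i)\to\mu(\Gamma_i)$. Given $Y\in\Gamma_i$, the law of $\phi_\tau(Y)$ is within $C/S$ in total variation of the unique invariant measure on $\Gamma_i$. Hence $\limsup\mathfrak d_{\sigma^{1/(3p)}}(\eta_\sigma,\mu)\le C/S$. Let $S\to\infty$. ∎

For Morse–Smale flows, a truncation of Meyer's energy function [20] satisfies the hypothesis with $p=2$. By (5.1), parts (i) and (ii) of Theorem 1.6 then hold unconditionally. The price of a closed orbit is the sum of the positive real parts of its Floquet exponents, in agreement with [13, 14].

## 6. Optimality of the algebraic scale

In this section $d=2$, and
$$H(x)=\tfrac12x_2^2+\tfrac14x_1^4-\tfrac12x_1^2.$$
The level $\{H=0\}$ is a figure eight through the origin.

Fix a smooth function $\chi$ equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$. Fix also a smooth $F_\infty\ge0$ that vanishes on $\{H\le1\}$ and equals $|x|$ for large $|x|$. Given a smooth $g\ge0$ that is constant on $[1,\infty)$ and has $g'(0)=0$, define
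$$F=g(H)+F_\infty,\qquad m=\chi(H)\,(\partial_2H,-\partial_1H)-\nabla F. \tag{6.1}$$

Hypothesis 1.1 holds with $\bar V=|x|^2$. The first term of $m$, multiplied by $e^{-2F/\sigma^2}$, is divergence free. Hence $\eta_0^\sigma$ has density proportional to $e^{-2F/\sigma^2}$. The origin is an equilibrium with eigenvalues $\pm1$. Since $\mathcal J$ is affine and nonnegative,
$$\mathcal J(\mu)\ge\mu(\{0\})\qquad\forall\mu\in\mathcal M. \tag{6.2}$$

For $0<|c|\le\frac18$, let $\tau_c$ be arc length on $\{H=c\}$ divided by $|\nabla H|$. Let $T(c)$ be its total mass, and put $\mu_c=\tau_c/T(c)$. The coarea formula reads $dx=\tau_c(dx)\,dc$. In Morse coordinates near the origin, $H=y_1y_2$. Integration along these hyperbolas gives
$$C^{-1}\log\frac1{|c|}\le T(c)\le C\log\frac1{|c|},\qquad\tau_c(|x|>s)\le C\Bigl(1+\log\frac1s\Bigr)\quad(0<s<1). \tag{6.3}$$
In particular, for an interval $I\subset[-\frac18,\frac18]$ of length $t$, the area of $H^{-1}(I)$ is at most $Ct\log(1/t)$.

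**Example 6.1 (the figure-eight attractor).** Take $g(c)=c^2/2$ for $c\le\frac12$, with $g$ nondecreasing on $[0,\infty)$. The region $|H|>\frac18$ has exponentially small weight. By (6.3), for small $\sigma$,
$$\eta_0^\sigma(|x|>s)\le C\,\frac{1+\log(1/s)}{\log(1/\sigma)}.$$
Thus $\eta_0^\sigma\to\delta_0$, although $\mathcal J(\delta_0)=1$. The unmatched mass $\mathfrak d$ in Theorem 1.4(a) is at most $Ca$. So the ratio $\mathfrak d/a$ there cannot be replaced by any quantity that tends to zero with $a$ whenever $\mathfrak d\le Ca$.

For $\ell(x)=\sqrt{1+|x|^2}-1$ we have $\beta_*^\varepsilon\le\int\ell\,d\eta_0^\sigma\to0$. Hence $\eta_*^\varepsilon\to\delta_0$ in every regime, and the conclusions of Theorem 1.6(i) and (ii) fail.

In this example a mass of order $1/\log(1/\sigma)$ remains far from the origin. To prove Theorem 1.7, we hide that mass among closed orbits that belong to the limit measure. Let $\mathcal F$ be the set of $1$-Lipschitz functions with $f(0)=0$.

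**Lemma 6.2.** *For $f\in\mathcal F$ and $0<c<c'\le\frac18$, with $t=c'-c$,*
$$|\tau_c(f)|\le C,\qquad|\tau_{c'}(f)-\tau_c(f)|\le Ct^{1/3},\qquad|\mu_{c'}(f)-\mu_c(f)|\le C\bigl(t^{1/3}+t^{2/3}/c\bigr).$$

*Proof.* On $\{0<H\le\frac18\}$ we have $|x|\le C|\nabla H|$ and $H\le C|x|^2$. So $\mathbf n=\nabla H/|\nabla H|^2$ satisfies $|\mathbf n|\le C/|x|$ and $|\operatorname{div}\mathbf n|\le C/|x|^2$ there.

The region $\mathcal R=\{c<H<c'\}$ has area $|\mathcal R|\le Ct^{2/3}$. By the divergence theorem,
$$|\tau_{c'}(f)-\tau_c(f)|=\Bigl|\int_{\mathcal R}\operatorname{div}(f\mathbf n)\,dx\Bigr|\le C\int_{\mathcal R}\frac{dx}{|x|}\le C|\mathcal R|^{1/2}.$$
This is the second bound, and taking $c'=\frac18$ gives the first. Similarly, $|T(c')-T(c)|\le C|\mathcal R|/c$, which gives the third. ∎

*Proof of Theorem 1.7.* We choose levels $c_1>c_2>\dots>0$ inductively. Every smallness condition below holds once $c_n$ is small enough in terms of $n$, the function $r$, and the earlier choices. Constants denoted by $C$ do not depend on $n$ or on these choices. Set
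$$w_k=2^{-k-1},\qquad p_n=1-\sum_{k<n}w_k,\qquad\mu=\tfrac12\delta_0+\sum_{k\ge1}w_k\,\mu_{c_k}.$$

*Step 1: approximating $\mu$.* By (6.3) and the continuity of $T$, there is $b_n\in(0,c_n)$ with
$$\frac{p_n}{T(b_n)}=\frac{w_n}{T(c_n)},\qquad\log\frac1{b_n}\le C2^n\log\frac1{c_n}. \tag{6.4}$$
Let $\pi_n=\sum_{k<n}w_k\mu_{c_k}+p_n\mu_{b_n}$. For $f\in\mathcal F$,
$$\pi_n(f)-\mu(f)=\frac{w_n}{T(c_n)}\bigl(\tau_{b_n}(f)-\tau_{c_n}(f)\bigr)-\sum_{k>n}\frac{w_k\,\tau_{c_k}(f)}{T(c_k)}.$$
We require $T(c_k)\ge1/c_{k-1}$ for $k\ge2$. Lemma 6.2 then gives
$$d_W(\pi_n,\mu)\le Cc_n^{1/3}. \tag{6.5}$$

*Step 2: the vector field.* Put $u_n=b_n^3$ and $\sigma_n=u_n^{2n+2}$. Choose $n$ intervals with left endpoints $c_1,\dots,c_{n-1},b_n$ whose preimages under $H$ have areas $w_1u_n,\dots,w_{n-1}u_n,p_nu_n$, respectively. Their lengths are at most $Cu_n$, and they are disjoint if $c_n$ is small. Let $S_n$ be their union. Thus $H^{-1}(S_n)$ has area $u_n$.

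Let $\chi_n:\mathbb R\to[0,1]$ be smooth, equal to $1$ on the $u_n^2$-neighborhood of $S_n\cup\{0,c_n\}$, and equal to $0$ outside its $3u_n^2$-neighborhood. By mollification we can arrange that $|\chi_n^{(j)}|\le C_ju_n^{-2j}$. Define
$$g=\sum_{n\ge1}\sigma_n(1-\chi_n).$$
For small $c_n$, the $n$th term has $C^n$ norm at most $2^{-n}$. So $g$ is smooth, is constant on $[1,\infty)$, and satisfies $g'(0)=0$. Let $m$ be given by (6.1).

If $k<n$, then $S_n$ lies within distance $c_{k+1}+Cu_n$ of $\{0,c_1,\dots,c_k\}$. This distance is less than $u_k^2$ if $c_{k+1}$ is small. Therefore $\chi_k=1$ on $S_n$ for every $k\le n$. We also require $\sigma_{k+1}\le\sigma_k^3/2$ for all $k$.

*Step 3: the stationary distribution.* The function $\rho_n=e^{-2F/\sigma_n^2}\le1$ has the following properties.

- On $H^{-1}(S_n)$ we have $F\le\sum_{k>n}\sigma_k\le\sigma_n^3$, so $\rho_n\ge1-2\sigma_n$.
- Where $\chi_n(H)=0$, we have $\rho_n\le e^{-2/\sigma_n}e^{-2F_\infty}$.
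- The remaining set lies in a fixed compact set and has area at most $Cn\,u_n^2\log(1/u_n)$.

Since $u_n\le c_n^3$, it follows for small $c_n$ that
$$\int(1+|x|)\,\bigl|\rho_n-1_{H^{-1}(S_n)}\bigr|\,dx\le c_nu_n.$$
Thus $\eta_0^{\sigma_n}$ is within $Cc_n$, in $d_W$, of the normalized area measure on $H^{-1}(S_n)$.

By the coarea formula, the latter measure is obtained from $\pi_n$ by replacing each $\mu_c$ with an average of measures $\mu_{c'}$, where $0\le c'-c\le Cb_n^3$. Since $c\ge b_n$, Lemma 6.2 shows that this changes $\pi_n$ by at most $Cb_n$ in $d_W$. Together with (6.5), we obtain
$$d_W(\eta_0^{\sigma_n},\mu)\le Cc_n^{1/3}.$$

By (6.4), $c_n^{K_n}\le\sigma_n\le c_n$, where $K_n$ depends only on $n$. Hence $Cc_n^{1/3}\le C\sigma_n^{1/(3K_n)}$. By the assumption on $r$, this is at most $r(\sigma_n)$ if $c_n$ is small. Finally, $\mu\in\mathcal M$ by Lemma 2.3, and $\mathcal J(\mu)\ge\frac12$ by (6.2). ∎

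## 7. Concluding remarks

Formula (1.5) holds for every flow satisfying Hypothesis 1.1. The selection rules in Theorem 1.6 are conditional on a rate, and Example 6.1 shows that some condition is necessary. We do not identify the limit of $\beta_*^\varepsilon$ in the critical regime when the optimal distributions converge more slowly. In that case Theorem 1.4(a) bounds the possible saving in effort by the mass left unmatched at algebraic scales.

Two further questions are left open. Theorem 1.7 concerns a sequence of noise levels, and a rate valid for all small $\sigma$ might force the SRB property under a weaker condition. Also, we have treated only smooth drifts and additive nondegenerate noise. It would be natural to extend (1.5) to $C^{1+\alpha}$ drifts and to hypoelliptic diffusions.

## Appendix A. Proof of Theorem 1.8

*Construction of $Q$.* For $y\in\operatorname{supp}\mu$, define the symmetric matrix $Q^{(T)}(y)$ by
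$$\langle z_0,Q^{(T)}(y)z_0\rangle=\min_u\int_0^T\bigl(|u|^2+\kappa^2|z|^2\bigr)dt,\qquad\dot z=M(\phi_t(y))z+u,\quad z(0)=z_0.$$
By finite-horizon linear-quadratic theory [12], $Q^{(T)}$ is continuous, and $t\mapsto Q^{(T-t)}(\phi_t(y))$ solves the Riccati equation in (1.6). The matrices $Q^{(T)}$ increase with $T$. The control $u=-(M+I)z$ shows that they are uniformly bounded.

For $t\le1$ we have $|z_0|\le e^{C_m}\bigl(|z(t)|+\int_0^1|u|\bigr)$. Hence $Q^{(1)}\ge\frac12\kappa^2e^{-2C_m}I$. The limit $Q=\lim_{T\to\infty}Q^{(T)}$ is therefore Borel, bounded and uniformly positive definite. Passing to the limit in the integrated equation shows that it solves the first equation in (1.6).

*Construction of $\Sigma$.* With $A=M-Q$, the Riccati equation reads
$$\dot Q+A^{\mathsf T}Q+QA=-Q^2-\kappa^2I. \tag{A.1}$$
So $\langle z,Qz\rangle$ is a Lyapunov function for $\dot z=A(\phi_t(y))z$. The fundamental matrix $\Psi_t(y)$ of this equation thus decays exponentially, uniformly in $y$. Set
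$$\Sigma(y)=\int_0^\infty\Psi_s(\phi_{-s}(y))\,\Psi_s(\phi_{-s}(y))^{\mathsf T}\,ds.$$
This matrix is bounded and uniformly positive definite, and it solves the second equation in (1.6). By (A.1), the derivative of $\operatorname{tr}(Q\Sigma)$ along the flow is $\operatorname{tr}Q-\operatorname{tr}((Q^2+\kappa^2I)\Sigma)$. Its $\mu$-integral vanishes by invariance, so
$$\int\operatorname{tr}(Q\Sigma Q)\,d\mu\le\int\operatorname{tr}Q\,d\mu. \tag{A.2}$$

*The trace of $Q$.* If $\dot z=Az$ and $p=Qz/\kappa$, then
$$\dot z=Mz-\kappa p,\qquad\dot p=-\kappa z-M^{\mathsf T}p.$$
Let $\Theta_\kappa(y)$ be the fundamental matrix of this system on $\mathbb R^{2d}$ over a fixed interval $[0,T]$. It maps the graph of $Q(y)/\kappa$ onto the graph of $Q(\phi_T(y))/\kappa$. In doing so it multiplies $d$-dimensional volume by
$$\exp\Bigl(\int_0^T\operatorname{tr}A(\phi_t(y))\,dt\Bigr)\frac{\varpi(\phi_T(y))}{\varpi(y)},\qquad\varpi:=\det(I+\kappa^{-2}Q^2)^{1/2}.$$
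This factor is at least the product $\Pi_\kappa(y)$ of the $d$ smallest singular values of $\Theta_\kappa(y)$. Since $\log\varpi$ is bounded and $\mu$ is invariant,
$$T\int\operatorname{tr}(M-Q)\,d\mu\ge\int\log\Pi_\kappa\,d\mu.$$

As $\kappa\searrow0$, $\Theta_\kappa$ converges uniformly to the block diagonal matrix with blocks $D\phi_T$ and $(D\phi_T)^{-\mathsf T}$. Writing $s_i=s_i(D\phi_T)$, we obtain $\log\Pi_\kappa\to-\sum_i|\log s_i|$ uniformly. Liouville's formula gives $T\int\operatorname{tr}M\,d\mu=\int\sum_i\log s_i\,d\mu$. Therefore
$$\limsup_{\kappa\searrow0}\int\operatorname{tr}Q_\kappa\,d\mu\le\frac1T\int\sum_i\bigl(\log s_i+|\log s_i|\bigr)d\mu=\frac2T\int\log\|D\phi_T\|_\wedge\,d\mu.$$
Let $T\to\infty$ and use (A.2). ∎
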